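# Deformations of L-foliations and the boundary case of the Bogomolov–McQuillan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complex projective manifold and $\mathcal F(\mathfrak g)$ the foliation generated by a Lie algebra $\mathfrak g$ of vector fields on $X$. We study all deformations of $\mathcal F(\mathfrak g)$, flat or not, with no hypothesis on $\mathfrak g$ or on the singularities. If $h^1(X,\mathcal O_X)=0$, every nearby foliation is the rational pull-back of the foliation generated by an abelian Lie algebra of dimension at most $\dim\mathfrak g/[\mathfrak g,\mathfrak g]$. If $\mathfrak g$ is perfect and $X$ is arbitrary, every irreducible component of the space of foliations through $\mathcal F(\mathfrak g)$ consists of algebraically integrable foliations. Both results follow from a structure theorem for foliations with generically nef tangent sheaf.

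## 1. Introduction

Throughout, $X$ is a connected complex projective manifold of dimension $n\ge2$. A Lie subalgebra $\mathfrak g\subseteq H^0(X,TX)$ determines a foliation $\mathcal F(\mathfrak g)$, whose tangent sheaf is the saturation of the subsheaf generated by $\mathfrak g$. Following [CD] we call it an *L-foliation*, but we put no condition on the dimensions of the orbits.

The basic question is what such a foliation deforms to. Cukierman and Pereira [CPe] showed that its deformations come from deformations of $\mathfrak g$ when the tangent sheaf is trivial and the singularities are mild. Velazquez [V] proved the same in the space $\mathrm{Inv}$ of families with flat normal sheaf, for maximal $\mathfrak g$ with $h^1(X,T\mathcal F(\mathfrak g))=0$. The classical moduli space, however, also contains non-flat families.

**Definition.** For $0<q<n$ and a line bundle $\mathcal L$, let $\mathrm{Fol}^q(X,\mathcal L)\subseteq\mathbb PH^0(X,\Omega^q_X\otimes\mathcal L)$ be the locally closed set of integrable, locally decomposable forms without divisorial zeros.

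In this space L-foliations are not stable, even for semisimple $\mathfrak g$: a foliation that is rigid in $\mathrm{Inv}$ may deform to one with no tangent vector field (Example 4.4). Our main results say what does survive.

**Theorem 1.** *Suppose $h^1(X,\mathcal O_X)=0$, and let $\mathcal F(\mathfrak g)\in\mathrm{Fol}^q(X,\mathcal L)$ be any L-foliation. For every $\mathcal F'$ in a Zariski neighborhood of $\mathcal F(\mathfrak g)$ there are a dominant rational map $\pi:X\dashrightarrow Y$ to a projective manifold, with irreducible general fiber, and an abelian subalgebra $\mathfrak a\subseteq H^0(Y,TY)$ such that*
$$\mathcal F'=\pi^*\mathcal F(\mathfrak a),\qquad \dim\mathfrak a\le\dim\mathfrak g/[\mathfrak g,\mathfrak g].$$

Chevalley's theorem says that $[\mathfrak g,\mathfrak g]$ has algebraic orbits. Theorem 1 preserves the resulting bound on transcendence even when the vector fields disappear. For perfect algebras nothing is required of $X$.

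**Theorem 2.** *Let $X$ be arbitrary and suppose $\mathfrak g=[\mathfrak g,\mathfrak g]$. Then every irreducible component of $\mathrm{Fol}^q(X,\mathcal L)$ through $\mathcal F(\mathfrak g)$ consists of algebraically integrable foliations.*

**Corollary 3.** *If $h^1(X,\mathcal O_X)=0$, every foliation in a Zariski neighborhood of a codimension one L-foliation is defined by a closed rational $1$-form.*

Our approach is to replace the existence of vector fields by an open condition.

**Definition.** A foliation $\mathcal F$ is *generically nef* if, for some ample $A$, every torsion-free quotient of $T\mathcal F$ has non-negative degree with respect to $A$.

L-foliations and their small deformations are generically nef. When all these degrees are positive, the leaves are algebraic by Bogomolov–McQuillan [BM] and Bost [Bo]; see also Campana–Păun [CPa]. We treat the case where degree zero is allowed. Let $\mathcal F^{\rm alg}$ be the largest algebraically integrable subfoliation of $\mathcal F$, and put
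$$Q_{\mathcal F}=(T\mathcal F/T\mathcal F^{\rm alg})^{\vee\vee}.$$
Let $z(\mathcal F)$ be the dimension of the space of global sections of $T\mathcal F^\vee$ that are closed along the leaves.

**Theorem 4.** *Let $\mathcal F$ be a generically nef foliation on $X$, of any rank and with arbitrary singularities.*

1. *$Q_{\mathcal F}$ is a numerically flat vector bundle.*
2. *Suppose $Q_{\mathcal F}$ is trivial, as it is when $X$ is simply connected. Then $\mathcal F=\pi^*\mathcal F(\mathfrak a)$, where $\pi:X\dashrightarrow Y$ has irreducible general fiber and defines $\mathcal F^{\rm alg}$, $Y$ is a projective manifold, and $\mathfrak a\subseteq H^0(Y,TY)$ is abelian. Moreover $\dim\mathfrak a=\operatorname{rk}Q_{\mathcal F}\le z(\mathcal F)$.*

**Remark.** The earlier results at degree zero that we know of make further assumptions. Loray, Pereira and Touzet [LPT] describe codimension one foliations with $K_{\mathcal F}\equiv0$ and canonical singularities. Building on Druel [Dr], Höring and Peternell [HP, Corollary 1.2] prove algebraicity when $X$ is simply connected, $c_1(T\mathcal F)=0$, $c_2(T\mathcal F)\neq0$ and all reflexive symmetric powers of $T\mathcal F$ are stable. Regular foliations with almost nef or numerically flat tangent bundle are studied in [Iw] and [DPPT].

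**Remark.** Unlike the results of [V], ours concern the points of the moduli space and not its scheme structure.

As in [Bo], [BM], [CPa] and [Dr], we expand sections on a product along the leaves. In those works transcendence yields some sections of slightly twisted symmetric powers of the cotangent sheaf. We show that, for a generically nef foliation, the sections obtained in this way generate almost all of the twisted symmetric powers of $Q_{\mathcal F}^\vee$ (Lemma 3.2). This gives both the flatness of $Q_{\mathcal F}$ and, when it is trivial, the descent of its sections to $Y$. The flows of the resulting vector fields are birational maps of bounded degree, to which Weil's regularization theorem applies.

## 2. Preliminaries

Degrees are taken with respect to a very ample line bundle $A$. Complete intersections are cut out by members of $|A|$. An open set is *big* if its complement has codimension at least two.

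### 2.1. Semistable sheaves

We use the Mehta–Ramanathan restriction theorem and the moduli spaces of semistable sheaves, for which see [HL]. On a smooth projective curve, symmetric and exterior powers preserve semistability and nefness, and nefness is Zariski open in families.

A vector bundle is *numerically flat* if it is nef and has numerically trivial determinant.

**Theorem 2.1** ([DPS, 1.18 and 1.19], [Si, Theorem 2]). *A bundle is numerically flat if and only if it is an iterated extension of unitary flat bundles. Its rational Chern classes then vanish. Conversely, let $E$ be a slope semistable torsion-free sheaf with $\mathrm{ch}_1(E)A^{n-1}=\mathrm{ch}_2(E)A^{n-2}=0$. If $E$ is reflexive, or has the Hilbert polynomial of a trivial bundle, then $E$ is a numerically flat bundle.*

The next bound is of Le Potier–Simpson type. Its exact leading coefficient will matter.

**Lemma 2.2.** *Let $(Z,A)$ be a polarized manifold of dimension $e\geq2$. Let $E$ be a bundle whose restriction to a general complete intersection curve is semistable of degree zero. There is a function $\phi(t)=\frac{A^e}{e!}t^e+O(t^{e-1})$ such that*
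$$h^0(Z,\mathcal S\otimes A^t)\le\operatorname{rk}(\mathcal S)\,\phi(t)$$
*for all $j,t\ge0$ and all coherent subsheaves $\mathcal S\subseteq S^jE$.*

*Proof.* We may assume that $\mathcal S$ is saturated. It is then a subbundle along a general complete intersection curve $C$. By semistability, $h^0(C,\mathcal S\otimes A^s)$ is zero for $s<0$ and at most $\operatorname{rk}(\mathcal S)(sA^e+1)$ for $s\ge0$. Filter the sections by their order of vanishing along $C$, whose conormal bundle is $(A^{-1}|_C)^{\oplus(e-1)}$. This gives the bound with
$$\phi(t)=\sum_{i=0}^t\binom{i+e-2}{e-2}\big((t-i)A^e+1\big).\qquad\square$$

### 2.2. Rational maps

**Theorem 2.3** ([HM], [Ch]). *A meromorphic function on a connected Euclidean neighborhood of a smooth complete intersection curve in $X$ is the restriction of a rational function.*

**Theorem 2.4** (Weil [W]; see [Ca, §2]). *Let $Y$ be a projective manifold of dimension $d$ with an ample class $B$. Let $\Gamma\subseteq\mathrm{Bir}(Y)$ be a subgroup on which $g^*B\cdot B^{d-1}$ is bounded. Then $\Gamma$ acts by automorphisms on a projective manifold birational to $Y$.*

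### 2.3. Foliations

A foliation is a saturated involutive subsheaf of the tangent sheaf. It is *purely transcendental* if no positive-dimensional subvariety through a very general point is tangent to it.

Every foliation can be written $\mathcal F=\pi^*\mathcal H$, where $\pi:X\dashrightarrow Y$ is dominant with irreducible general fiber, $Y$ is a projective manifold, and $\mathcal H$ is purely transcendental [LPT, §2.3]. The fibers of $\pi$ define $\mathcal F^{\rm alg}$. We write $\Omega_{\mathcal H}=T\mathcal H^\vee$ and $K_{\mathcal H}=\det\Omega_{\mathcal H}$.

**Theorem 2.5** ([CPa]; see [LPT, Theorem 2.3]). *If $\mathcal H$ is purely transcendental, then $K_{\mathcal H}$ is pseudo-effective.*

## 3. Generically nef foliations

### 3.1. Jets along transcendental leaves

The differentiation step in the next proof is borrowed from transcendence theory and from [EKL].

**Proposition 3.1.** *Let $\mathcal H$ be a foliation of rank $r\ge1$ on a projective manifold $Y$, and let $B$ be very ample. Let $y$ be a regular point lying on no positive-dimensional subvariety tangent to $\mathcal H$. Let $(\mathcal O,\mathfrak m)$ be the analytic local ring of the leaf at $y$. For every integer $\rho\ge1$ there are arbitrarily large $m$ such that*
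$$H^0(Y,B^m)\longrightarrow B^m\otimes\mathcal O/\mathfrak m^{\rho m+1}$$
*is surjective.*

*Proof.* Embed $Y$ by $B$ and take an affine chart containing $y$. Let $V_m\subseteq\mathcal O$ be the image of the polynomials of degree at most $m$. Choose algebraic vector fields $\partial_1,\dots,\partial_r$ on the chart that are tangent to $\mathcal H$ and span it at $y$. There is $c\geq0$ with $\partial_iV_m\subseteq V_{m+c}$ for all $m$.

Let $I$ be the ideal generated by all the spaces $V_m\cap\mathfrak m^{\rho m}$, for $m\ge1$. We claim that $I$ is $\mathfrak m$-primary.

Suppose not. Then $I$ has a minimal prime $\mathfrak p$ defining a germ of dimension $e\ge1$. By the choice of $y$, the Zariski closure of this germ has dimension at least $e+1$. So a complement $W_m$ of $V_m\cap\mathfrak p$ in $V_m$ has dimension at least $\binom{m+e+1}{e+1}$.

Choose $m_0$ such that $I\cap V_{m_0}$ generates $I$. General elements $f_1,\dots,f_{r-e}$ of this space form a system of parameters of the regular local ring $\mathcal O_{\mathfrak p}$. Let $\mathfrak q\subseteq\mathcal O_{\mathfrak p}$ be the ideal they generate, and choose $a\geq1$ with $\mathfrak p^a\mathcal O_{\mathfrak p}\subseteq\mathfrak q$. (If $e=r$, then $\mathfrak p$ and $\mathfrak q$ are zero.) The $f_i$ form a regular sequence, so an element
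$$h=\sum_{|\gamma|<m}f^\gamma w_\gamma,\qquad w_\gamma\in W_m,$$
lies outside $\mathfrak q^m$ unless all the $w_\gamma$ vanish. These elements therefore form a subspace of $V_{(m_0+1)m}$ whose dimension grows at least like $m^{r+1}$.

Put $D=m_0+1+ac$ and $K=a+\rho D$. Since $\dim\mathcal O/\mathfrak m^{Km}=O(m^r)$, for large $m$ some nonzero $h$ of this form lies in $\mathfrak m^{Km}$. As $h\notin\mathfrak p^{am}\mathcal O_{\mathfrak p}$, it vanishes to order less than $am$ at a general point of the germ. Hence some derivative $h'=\partial_{i_1}\cdots\partial_{i_s}h$ with $s<am$ lies outside $\mathfrak p$. But
$$h'\in V_{Dm}\cap\mathfrak m^{\rho Dm}\subseteq I\subseteq\mathfrak p.$$
This contradiction proves the claim.

Taking suitable powers of finitely many generators of $I$, we obtain an $\mathfrak m$-primary ideal $J$ generated by elements of a single space $V_{m_1}\cap\mathfrak m^{\rho m_1}$. Choose $m_2$ with $\mathcal O=V_{m_2}+J$. Then $J^N\subseteq V_{m_2+Nm_1}+J^{N+1}$ for all $N$. By induction,
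$$\mathcal O=V_{m_2+Nm_1}+\mathfrak m^{\rho Nm_1}.$$
Applying this with $3\rho$ in place of $\rho$ and taking $N$ large proves the proposition. $\square$

### 3.2. Symbols

For the rest of this section $\mathcal F=\pi^*\mathcal H$ is generically nef, with $\pi$ and $\mathcal H$ as in §2.3. Put
$$d=\dim Y,\qquad r=\operatorname{rk}\mathcal H,\qquad E=Q_{\mathcal F}^\vee\subseteq T\mathcal F^\vee.$$
Theorem 4 is trivial for $r=0$, so assume $r\ge1$.

By flattening $\pi$, we choose the smooth model $Y$ so that no prime divisor of $X$ is mapped into a subset of codimension two. Let $U\subseteq X$ be the set of points $x$ at which $\pi$ is defined, $\mathcal F$ is regular, $E$ is locally free, and $\pi(x)$ is a regular point of $\mathcal H$. It is a big open set.

The differential of $\pi$ gives an injection $\pi^*\Omega_{\mathcal H}\to E|_U$ between bundles of the same rank. Let $\beta$ be the class of the push-forward of a general complete intersection curve. These curves cover $Y$, so Theorem 2.5 and generic nefness give
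$$0\le K_{\mathcal H}\cdot\beta\le\deg E\le0.$$
The determinant of the injection thus has no zeros, and
$$\pi^*\Omega_{\mathcal H}=E\quad\text{on }U.\tag{1}$$
All subsheaves of $E$ have non-positive degree, so $E$ is semistable of degree zero.

Fix a very ample $B$ on $Y$. Let $\mu:\widetilde X\to X$ and $\tilde\pi:\widetilde X\to Y$ resolve $\pi$, with $\widetilde X$ smooth and $\mu$ an isomorphism over $U$. After replacing $A$ by a multiple, $E$ is semistable on a general complete intersection curve, and there is an injection
$$\tilde\pi^*B\hookrightarrow\mu^*A.\tag{2}$$

Let $Z$ be either a very general complete intersection surface in $X$ or, if $E$ is locally free, $X$ itself. In both cases $E|_Z$ is locally free and $Z\cap U$ is big in $Z$.

An element $P\in H^0(Z,A^l)\otimes H^0(Y,B^m)$ has a value $P_x\in A^l_x\otimes H^0(Y,B^m)$ at each $x\in Z$. Let $\mathcal P^j$ be the space of those $P$ such that, for every $x\in Z\cap U$, the restriction of $P_x$ to the leaf through $\pi(x)$ vanishes to order at least $j$ at $\pi(x)$.

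For $P\in\mathcal P^j$, the terms of order $j$ form a section of $\pi^*(S^j\Omega_{\mathcal H}\otimes B^m)\otimes A^l$ on $Z\cap U$. By (1), (2) and Hartogs' theorem we get an injection
$$\mathcal P^j/\mathcal P^{j+1}\hookrightarrow H^0(Z,S^jE\otimes A^t),\qquad t=l+m.$$
We call the elements of its image *symbols of type $(j,t)$*. Put $R_j=\operatorname{rk}S^jE$.

**Lemma 3.2.** *For every $\delta\in(0,1)$ there are integers $j,t$ with $1\le t\le\delta j$, and at least $(1-\delta)R_j$ symbols of type $(j,t)$ that are linearly independent at a general point of $Z$.*

*Proof.* Choose integers $M$ and $\rho$ with
$$\Big(\frac M{M+1}\Big)^{\dim Z}>1-\frac\delta2,\qquad\rho\ge\frac{2(M+1)}\delta.$$
Apply Proposition 3.1 at a point of $\pi(Z\cap U)$, and set $l=Mm$, $t=(M+1)m$ and $k=\rho m$. With $\phi$ as in Lemma 2.2, we take $m$ so large that $h^0(Z,A^l)\ge(1-\delta/2)\phi(t)$.

There is a subspace $V\subseteq H^0(Y,B^m)$ of dimension $\sum_{j\le k}R_j$ that maps isomorphically onto the leafwise $k$-jets at $\pi(x)$ for one, and hence for general, $x\in Z\cap U$. So $H^0(Z,A^l)\otimes V$ meets $\mathcal P^{k+1}$ only in zero.

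Let $N_j\le R_j$ be the rank of the subsheaf generated by $\mathcal P^j/\mathcal P^{j+1}$. By Lemma 2.2,
$$\phi(t)\sum_{j\le k}N_j\ \ge\ \dim\mathcal P^0/\mathcal P^{k+1}\ \ge\ h^0(Z,A^l)\sum_{j\le k}R_j.$$
Since $R_j$ is non-decreasing,
$$\sum_{j\le k}(R_j-N_j)\le\frac\delta2\sum_{j\le k}R_j\le\delta\sum_{k/2\le j\le k}R_j.$$
Hence $N_j\ge(1-\delta)R_j$ for some $j\ge k/2$. For this $j$ we have $t\le\delta j$. $\square$

Fix such a collection of symbols for each $\delta=1/2,1/3,\dots$. Call a point of $Z\cap U$ *good* if every one of these collections is linearly independent there. A very general point is good.

**Lemma 3.3.** *Let $f:C\to Z$ be a morphism from a smooth projective curve whose image contains a good point, and suppose $f^*E$ is semistable of degree zero. Let $e_1,\dots,e_r$ be a frame of $f^*E$ near a point $p$, and write $f^*s=\sum_{|\alpha|=j}s_\alpha e^\alpha$ for each symbol $s$. There is no $c\in(0,1)$ such that all symbols of type $(j,t)$ with $t\le cj$ satisfy*
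$$\operatorname{ord}_ps_\alpha\ge cj\quad\text{whenever }\alpha_1\ge(1-c)j.\tag{3}$$

*Proof.* Suppose $c$ exists. The number of exponents $\alpha$ in (3) is $\binom{\lfloor cj\rfloor+r-1}{r-1}$. This is at least $2\eta R_j$ for some $\eta>0$ independent of $j$.

Take the collection attached to some $\delta<\min(c,\eta)$, and let $N$ be its size. Its exterior product is a nonzero section of
$$\textstyle\bigwedge^N(S^jf^*E)\otimes f^*A^{Nt}.$$
By semistability its order at $p$ is at most $Nt\deg f^*A\le\delta jR_j\deg f^*A$.

On the other hand, each coefficient of this section is an $N\times N$ minor. As $N\geq(1-\delta)R_j$, the minor involves at least $\eta R_j$ of the exponents in (3). So the order at $p$ is at least $\eta cjR_j$. Thus $\eta c\le\delta\deg f^*A$, which is false for small $\delta$. $\square$

### 3.3. Flatness and descent

We first use Lemma 3.3 to exclude negative curves. Multiplicities along non-nef loci play a similar role in [Dr] and [HP].

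*Proof of Theorem 4(1).* Take $Z$ to be a surface. We show that $E|_Z$ is nef.

Let $\zeta$ be the tautological class on the bundle $\mathbb P=\mathbb P(E|_Z)$ of rank one quotients, and suppose $\zeta\cdot\Sigma<0$ for an irreducible curve $\Sigma\subseteq\mathbb P$. A nonzero symbol $s$ of type $(j,t)$ is a section of $j\zeta+tA$. Let $\nu$ be its multiplicity at a general point of $\Sigma$. Its term of order $\nu$ is a nonzero section of $S^\nu\Omega^1_{\mathbb P}(j\zeta+tA)|_\Sigma$.

Embed $\Omega^1_{\mathbb P}$ as a subbundle of a sum of copies of an ample line bundle $D$. We obtain
$$\nu\,(D\cdot\Sigma)+j\,(\zeta\cdot\Sigma)+t\,(A\cdot\Sigma)\ge0.$$
So there is $c\in(0,1)$, independent of $s$, such that $t\le cj$ implies $\nu\ge2cj$. The multiplicity of $s$ is then at least $2cj$ at every point of $\Sigma$.

The image of $\Sigma$ in $Z$ is a curve, because $\zeta$ is ample on the fibers. A very general $C\in\big|A|_Z\big|$ meets this image at some point $p$. Choose a frame of $E|_C$ near $p$ in which a point of $\Sigma$ above $p$ is given by $e_2=\dots=e_r=0$. Restricting $s$ to $\mathbb P(E|_C)$ gives
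$$\operatorname{ord}_ps_\alpha+(j-\alpha_1)\ge2cj.$$
This implies (3) and contradicts Lemma 3.3.

Thus $E|_Z$ is nef. Its determinant is nef of degree zero, hence numerically trivial. So $E|_Z$ is numerically flat and $\mathrm{ch}_2(E)A^{n-2}=0$. By Theorem 2.1, $E$ and $Q_{\mathcal F}$ are numerically flat bundles. $\square$

If $X$ is simply connected, unitary flat bundles are trivial and $H^1(X,\mathcal O_X)=0$. Hence $Q_{\mathcal F}$ is trivial in that case.

**Proposition 3.4.** *Every global section of $E$ is the pull-back of a rational section of $\Omega_{\mathcal H}$.*

*Proof.* This is clear if $\pi$ is birational. Otherwise take $Z=X$, which is now allowed. Let $y\in Y$ be very general, and let $C$ be a smooth projective curve in $\tilde\pi^{-1}(y)$ through a good point. Put $f=\mu|_C$, and let $W$ be the fiber of $\Omega_{\mathcal H}$ at $y$. By (1), the bundles $W\otimes\mathcal O_C$ and $f^*E$ are identified on $C\cap U$. We claim that this extends to an isomorphism on $C$.

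Both bundles have degree zero. If the claim fails, then $f^*E\not\subseteq W\otimes\mathcal O_C$. So at some point $p$, with local coordinate $u$, there are frames $w_i$ and $e_i$ of the two bundles such that
$$w_i=u^{a_i}e_i,\qquad a_1\ge1.$$

The $j$-jet of $P_{f(x)}$ at the fixed point $y$ depends regularly on $x\in C$. In view of (2), every symbol therefore restricts to a regular section of $S^jW\otimes f^*A^t$ on all of $C$. For $\alpha_1\ge(1-c)j$ this gives
$$\operatorname{ord}_ps_\alpha\ge\sum_ia_i\alpha_i\ge(1-c)j-cj\max_i|a_i|.$$
For small $c$ this is at least $cj$, contradicting Lemma 3.3. The claim follows.

A global section of $E$ thus restricts on $C$ to a constant element of $W$. Any point of the fiber can be joined to a good point by such a curve. So the coefficients of the section in a rational frame of $\Omega_{\mathcal H}$ are constant on very general fibers of $\pi$, and they belong to $\mathbb C(Y)$. $\square$

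### 3.4. The group action

*Proof of Theorem 4(2).* By Proposition 3.4, a basis of $H^0(X,E)$ has the form $\pi^*\theta_1,\dots,\pi^*\theta_r$, where the $\theta_i$ form a rational frame of $\Omega_{\mathcal H}$. Let $\xi_1,\dots,\xi_r$ be the dual rational vector fields and $\mathfrak a$ their linear span.

*Step 1: $\mathfrak a$ is a Lie algebra.* The $\xi_i$ are regular at the points of $\pi(U)$. Indeed, a polar prime divisor meeting $\pi(U)$ would be dominated by a prime divisor of $U$, by the choice of $Y$. The section $\pi^*\xi_i$ of $\pi^*T\mathcal H$ would have a pole there, contrary to (1).

It follows that the functions $\pi^*\big(\theta_k([\xi_i,\xi_j])\big)$ are regular on the big open set $U$. They are therefore constant.

*Step 2: the flows are birational.* Fix a general complete intersection curve $C\subseteq U$, and let $\xi$ be one of the $\xi_i$. For small $\tau\in\mathbb C$, the flow $\varphi_\tau$ of $\xi$ is defined on a fixed connected neighborhood of the compact set $\pi(C)$.

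For $h\in\mathbb C(Y)$, the function $h\circ\varphi_\tau\circ\pi$ is meromorphic near $C$, hence rational by Theorem 2.3. It is annihilated by $T\mathcal F^{\rm alg}$, so it lies in $\pi^*\mathbb C(Y)$. Thus $\varphi_\tau$ is the restriction of a rational map $g_\tau:Y\dashrightarrow Y$, with inverse $g_{-\tau}$. Let $\Gamma\subseteq\mathrm{Bir}(Y)$ be the group generated by these maps, for all the $\xi_i$ and all small $\tau$.

*Step 3: $\Gamma$ has bounded degree.* Let $g\in\mathrm{Bir}(Y)$, and let $C'$ be a general complete intersection curve close to $C$. By the choice of $Y$, the curve $\pi(C')$ avoids the indeterminacy locus of $g\circ g_\tau$. The curve $\varphi_\tau\pi(C')$ is not contained in the indeterminacy locus of $g$. Therefore
$$(g\circ g_\tau)^*B\cdot\beta=\deg\,(g\circ\varphi_\tau\circ\pi|_{C'})^*B\ \le\ g^*B\cdot(\varphi_\tau\pi)_*C'=g^*B\cdot\beta.$$
The inequality holds because removing base points lowers the degree. The last equality holds because $\varphi_\tau\pi|_{C'}$ is homotopic to $\pi|_{C'}$. By induction on word length, $g^*B\cdot\beta\le B\cdot\beta$ for every $g\in\Gamma$.

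To compare this with the usual degree, take a smooth birational model of $X$ that maps to $\widetilde X$ and to the graph of $g$. Let $A'$, $B'$ and $M$ be the nef classes obtained by pulling back $A$ from $X$, $B$ by $\pi$, and $B$ by $g\circ\pi$. By (2), $A'-B'$ is effective. If $\kappa\ge1$ is the $A$-degree of a general fiber of $\pi$, then
$$\kappa\,(g^*B\cdot B^{d-1})=M\cdot B'^{\,d-1}\cdot A'^{\,n-d}\le M\cdot A'^{\,n-1}=g^*B\cdot\beta.$$
So Theorem 2.4 applies. We now replace $Y$ by a smooth model with $\Gamma\subseteq\mathrm{Aut}(Y)$.

*Step 4: each $\xi=\xi_i$ is regular on this model.* Take a small ball $\mathbb B\subseteq Y$ on which $\xi$ is regular, with flow $g_\tau$ for small $\tau$. The group $\mathrm{Aut}(Y)$ has countably many components, and $g_\tau g_{\tau'}^{-1}=g_{\tau-\tau'}$. Hence $g_\tau\in\mathrm{Aut}^0(Y)$ for uncountably many small $\tau$.

For any $\mathbf y\in\mathbb B^N$, the holomorphic arc $\tau\mapsto g_\tau(\mathbf y)$ therefore lies in the Zariski closure of the orbit $\mathrm{Aut}^0(Y)\cdot\mathbf y$. The orbit is open in its closure, so the arc is tangent to it at $\mathbf y$. Thus on each finite subset of $\mathbb B$ the field $\xi$ agrees with some global vector field. Since $H^0(Y,TY)$ is finite-dimensional, $\xi$ is itself a global vector field. We conclude that $\mathcal H=\mathcal F(\mathfrak a)$.

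*Step 5: $\mathfrak a$ is abelian.* Let $G\subseteq\mathrm{Aut}^0(Y)$ be the Zariski closure of the subgroup generated by $\exp\mathfrak a$. We recall Chevalley's argument. The closed condition $(\mathrm{Ad}\,g-1)\mathfrak a\subseteq[\mathfrak a,\mathfrak a]$ holds on that subgroup, hence on $G$. This gives $[\operatorname{Lie}G,\mathfrak a]\subseteq[\mathfrak a,\mathfrak a]$. Repeating the argument with $(\mathrm{Ad}\,g-1)\operatorname{Lie}G$ gives $[\mathfrak a,\mathfrak a]=\operatorname{Lie}[G,G]$.

The orbits of the algebraic group $[G,G]$ are therefore tangent to $\mathcal H$. Since $\mathcal H$ is purely transcendental, $[\mathfrak a,\mathfrak a]=0$.

The forms $\theta_i$ are dual to commuting vector fields, so they are closed along $\mathcal H$. The $\pi^*\theta_i$ are then $r$ linearly independent closed sections of $T\mathcal F^\vee$, and $r\le z(\mathcal F)$. $\square$

## 4. L-foliations

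### 4.1. Families through an L-foliation

Fix $\mathcal F=\mathcal F(\mathfrak g)\in\mathrm{Fol}^q(X,\mathcal L)$. Choose a smooth complete intersection curve $C$ that avoids $\mathrm{Sing}(\mathcal F)$ and meets the open set where $\mathfrak g$ generates $T\mathcal F$.

**Lemma 4.1.** *There is a Zariski neighborhood $\mathcal V$ of $\mathcal F$ such that every $\mathcal F'\in\mathcal V$ satisfies the following.*

1. *$\mathcal F'$ is regular along $C$ and $T\mathcal F'|_C$ is nef. In particular, $\mathcal F'$ is generically nef.*
2. *$z(\mathcal F')\le\dim\mathfrak g/[\mathfrak g,\mathfrak g]$.*

*Proof.* The bundle $T\mathcal F|_C$ is generically generated by global sections, hence nef. Regularity along $C$ and nefness on $C$ are open conditions. For fixed $\mathcal F'$, nefness persists on a general complete intersection curve. This proves (1).

Let $\alpha\in H^0(X,T\mathcal F^\vee)$. The functions $\alpha(v)$, for $v\in\mathfrak g$, are constant and determine $\alpha$. If $\alpha$ is closed, then $\alpha([v,w])=-d\alpha(v,w)=0$. So (2) holds for $\mathcal F$, and it remains to see that $z$ is upper semicontinuous.

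If $\omega'$ defines $\mathcal F'$, the map $\alpha\mapsto\alpha\wedge\omega'$ embeds $H^0(X,T\mathcal F'^\vee)$ in the fixed vector space $H^0(X,\Omega_X^{q+1}\otimes\mathcal L)$. Its image consists of the forms $\Theta$ that lie in the subbundle $\Omega^1_X\wedge\omega'$ over the regular locus.

This is a closed condition on pairs $(\mathcal F',\Theta)$, since its complement is the projection of an open set of triples $(\mathcal F',\Theta,x)$. On this closed set $\alpha$ varies algebraically over the regular locus, so $d\alpha=0$ is a closed condition for the same reason. Both conditions are linear in $\Theta$, which gives semicontinuity. $\square$

**Lemma 4.2.** *If $h^1(X,\mathcal O_X)=0$, then after shrinking $\mathcal V$ the bundle $Q_{\mathcal F'}$ is trivial for every $\mathcal F'\in\mathcal V$.*

*Proof.* By Theorem 4(1), $Q=Q_{\mathcal F'}$ is numerically flat. Let $a\geq1$ be its rank.

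We first show that $T\mathcal F'\to Q$ is surjective along $C$. Suppose its $a$-th exterior power vanishes to order $i\geq0$ along $C$. The leading term gives a nonzero map
$$\textstyle\bigwedge^aT\mathcal F'|_C\to(\det Q\otimes A^{-i})|_C.$$
The source is nef and $\deg Q|_C=0$. So $i=0$ and the map is surjective.

Let $M_a(X)$ be the projective moduli space of semistable sheaves with the rank and rational Chern classes of $\mathcal O_X^{\oplus a}$, and define $M_a(C)$ likewise. By Theorem 2.1 these sheaves are numerically flat bundles, so restriction gives a morphism $M_a(X)\to M_a(C)$.

Points of both spaces correspond to unitary representations, and $\pi_1(C)\to\pi_1(X)$ is surjective. So only the trivial class maps to the trivial class. The trivial class is isolated in $M_a(X)$, because $\mathrm{Ext}^1(\mathcal O_X^{\oplus a},\mathcal O_X^{\oplus a})=0$. The image $\Sigma_a\subseteq M_a(C)$ of the remaining classes is therefore closed and does not contain the trivial class.

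Consider the relative Quot scheme of quotients of $T\mathcal F'|_C$ of rank $a$ and degree zero. It is proper over $\mathcal V$. By nefness all these quotients are semistable bundles, so it maps to $M_a(C)$. The quotients lying over $\mathcal F$ are generically globally generated of degree zero, hence trivial.

The image in $\mathcal V$ of the preimage of $\Sigma_a$ is thus closed and misses $\mathcal F$. Remove it for every $a\le n$. For the remaining $\mathcal F'$, the bundle $Q_{\mathcal F'}$ is an iterated extension of copies of $\mathcal O_X$, hence trivial. $\square$

**Lemma 4.3.** *Let $T\subseteq\mathrm{Fol}^q(X,\mathcal L)$ be an irreducible subvariety, and let $\mathcal R\subseteq T\times X$ be the open set of pairs $(\mathcal F',x)$ with $\mathcal F'$ regular at $x$. The pairs for which the leaf through $x$ is algebraic either form a set of measure zero or fill $\mathcal R$.*

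*Proof.* Let $h_m(\mathcal F',x)$ be the rank of the restriction of $H^0(X,A^m)$ to the germ of the leaf. It is the supremum of the ranks of the leafwise jet maps, so it is lower semicontinuous in the Zariski topology. It grows like $m^e$, where $e$ is the dimension of the Zariski closure of the leaf. The set in question is therefore the union, over $N\in\mathbb N$, of the Zariski closed sets
$$\{h_m\le Nm^{n-q}\text{ for all }m\ge1\}.$$
Since $\mathcal R$ is irreducible, the lemma follows. $\square$

### 4.2. Stability

*Proof of Theorem 1.* By Lemmas 4.1 and 4.2, every $\mathcal F'\in\mathcal V$ is generically nef with $Q_{\mathcal F'}$ trivial. Theorem 4(2) gives $\mathcal F'=\pi^*\mathcal F(\mathfrak a)$ with $\mathfrak a$ abelian and
$$\dim\mathfrak a\le z(\mathcal F')\le\dim\mathfrak g/[\mathfrak g,\mathfrak g].\qquad\square$$

*Proof of Theorem 2.* Let $T$ be a component through $\mathcal F$. We prove by induction on $n$ that all leaves of all members of $T$ are algebraic. If $h^1(X,\mathcal O_X)=0$, Theorem 1 applies with $\mathfrak a=0$, and Lemma 4.3 concludes.

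Suppose $h^1(X,\mathcal O_X)>0$. By Lemma 4.1, $z(\mathcal F')=0$ for $\mathcal F'\in\mathcal V$. Holomorphic $1$-forms on $X$ are closed, so they vanish on $T\mathcal F'$. Thus $\mathcal F'$ is tangent to the fibers of the Albanese map, which is non-constant.

Let $x\in X$ be general and let $X'$ be the connected component through $x$ of its Albanese fiber. It is smooth, has dimension less than $n$, and meets $\mathrm{Sing}(\mathcal F)$ in codimension at least two. If $\dim X'=n-q$, the leaves in $X'$ are algebraic.

Otherwise, restrict to $X'$ the twisted $(n-q)$-vector defining $\mathcal F'$. This gives a morphism from a Zariski neighborhood of $\mathcal F$ in $T$ to a space $\mathrm{Fol}^{q'}(X',\mathcal L')$. It sends $\mathcal F$ to the L-foliation of the image of $\mathfrak g$ in $H^0(X',TX')$, which is again perfect. By induction, all the restricted foliations have algebraic leaves.

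So for general $x$, the leaf through $x$ is algebraic for all $\mathcal F'$ in a dense open subset of $T$. Fubini's theorem and Lemma 4.3 finish the proof. $\square$

*Proof of Corollary 3.* Write $\mathcal F'=\pi^*\mathcal F(\mathfrak a)$ as in the proof of Theorem 1. If $\mathfrak a=0$, then $\mathcal F'$ has a rational first integral. Otherwise $\mathcal F(\mathfrak a)$ has codimension one and its very general leaf is not algebraic. The commutative algebraic group $\overline{\exp\mathfrak a}$ then has a dense orbit. On this orbit the foliation is defined by an invariant $1$-form, which is closed. $\square$

The next two examples show that the map $\pi$ in Theorem 1 is needed and that the bound on $\dim\mathfrak a$ is attained.

**Example 4.4.** *Binary quartics.* The algebra $\mathfrak{sl}_2$ acts on $\mathbb P^4=\mathbb P\,\mathrm{Sym}^4\mathbb C^2$ with invariants $f_2$ and $f_3$, of degrees $2$ and $3$. Its foliation has trivial tangent sheaf and is rigid in $\mathrm{Inv}$ [V]. It is defined by
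$$3f_3\,df_2-2f_2\,df_3.$$
Replacing $f_2$ and $f_3$ by general forms of the same degrees gives a deformation in $\mathrm{Fol}^1(\mathbb P^4,\mathcal O(5))$. The new foliation leaves a smooth cubic threefold invariant, so it has no nonzero tangent vector field. It remains algebraically integrable, as Theorem 2 requires.

**Example 4.5.** *Diagonal algebras.* Let $0<p<n$. The general $p$-dimensional subalgebras $\mathfrak a$ of the diagonal algebra of $\mathbb P^n$ form an irreducible family in $\mathrm{Fol}^{n-p}(\mathbb P^n,\mathcal O(n+1))$. Those defined over $\mathbb Q$ are algebraically integrable.

If an algebraic curve in the torus is tangent to $\mathcal F(\mathfrak a)$, the orders of the coordinates at one of its punctures form a nonzero integral vector in $\mathfrak a$. So for very general $\mathfrak a$ the foliation is purely transcendental. The map $\pi$ must then be birational, and the bound in Theorem 1 is an equality.
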